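\documentclass[twoside,11pt,reqno]{amsart}
\usepackage{amssymb,amsmath}
\usepackage{epigraph}
\usepackage[colorlinks=true,linkcolor=red,citecolor=blue]{hyperref}

\DeclareMathOperator{\Sq}{Sq}
\DeclareMathOperator{\Bl}{Bl}
\DeclareMathOperator{\tr}{tr}
\newcommand{\Conj}{\mathrm{c}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\defi}{\mathfrak D}
\newcommand{\CC}{\mathbb C}
\newcommand{\PP}{\mathbb P}
\newcommand{\RR}{\mathbb R}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\FF}{\mathbb F}
\newcommand{\cA}{\mathcal A}
\newcommand{\cB}{\mathcal B}
\newcommand{\cF}{\mathcal F}
\newcommand{\cT}{\mathcal T}
\newcommand{\Mbar}{\overline{\mathcal M}_{0,n}}
\newcommand{\wt}{\widetilde}

\newtheorem{main}{Theorem}
\newtheorem{coro}[main]{Corollary}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{definition}
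\newtheorem{rmk}[thm]{Remark}
\numberwithin{equation}{section}

\begin{document}

\title{Kalinin Effectivity and the Blow-up Formula}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{real structures, Kalinin effectivity, Smith-Thom maximality,
Galois maximality, wonderful compactifications}

\begin{abstract}
We give a short proof of the theorem of Kharlamov and R\u asdeaconu on the
Kalinin effectivity, maximality and stretchedness of wonderful
compactifications, and show that effectivity is preserved without their
stretchedness hypothesis. The proof uses one ring homomorphism to compare the
blow-up formula in equivariant cohomology with the blow-up formula for the real
locus. We also recover the applications to De Concini-Procesi models, to
configuration spaces, and to moduli spaces of rational curves.
\end{abstract}

\maketitle

\setlength\epigraphwidth{.55\textwidth}
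\epigraph{\dots\ it is an error to believe that rigor in the proof is the enemy
of simplicity.}{D.~Hilbert, ``Mathematical Problems''}

\setcounter{tocdepth}{1}
\tableofcontents


\section{Introduction}

\subsection{Background and Context}

This paper concerns the mod $2$ cohomology of the real loci of wonderful
compactifications. These manifolds, defined in general by L.~Li \cite{li}, are
iterated blow-ups of arrangements of submanifolds. They include the
De Concini-Procesi models \cite{dp}, the Fulton-MacPherson spaces, and the
Deligne-Mumford spaces $\Mbar$.

I.~Kalinin \cite{kalinin-eff,kalinin} singled out a class of involutions, called
effective, for which the cohomology ring of the fixed locus and its Steenrod
squares can be read from a spectral sequence. The effective spaces that are also
Smith-Thom maximal are the conjugation spaces of J.-C.~Hausmann, T.~Holm and
V.~Puppe \cite{HHP}. Recently, V.~Kharlamov and R.~R\u asdeaconu \cite{KR}
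pointed out this equivalence and proved that the wonderful compactification of
an effective arrangement is effective, provided that the arrangement is
\emph{stretched}. This means that the cohomology of the ambient manifold surjects
onto that of each member, and likewise for the real loci.

Their proof goes through effective pairs. For a blow-up $\wt Y\to Y$ with center
$Z$ and exceptional divisor $E$, stretchedness makes the pair $(Y,Z)$ effective.
Duality in Kalinin's spectral sequence and the Wu formulas carry this over to
$(\wt Y,E)$. Kalinin's theorems on flag bundles and on the boundary maps of
effective triples then give the effectivity of $\wt Y$. Stretchedness has to be
restored after each blow-up, which is done in four cases with the help of a
theorem of Gitler.

\subsection{Framework: Equivariant Cohomology and Steenrod Squares}

We replace these steps by a computation with the ring homomorphism
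$$
\lambda\colon H^*_G(X)\to H^*(F(X))
$$
which restricts a class to the real locus $F(X)$, sets the equivariant parameter
equal to $1$, and applies the inverse of the total Steenrod square. The manifold
$X$ is effective exactly when $\lambda$ maps $H^n_G(X)$ onto $H^{\le n/2}(F(X))$
for every $n$. Thom's formula for the Stiefel-Whitney classes shows that $\lambda$
preserves Thom classes. Hence $\lambda$ carries the equivariant blow-up formula,
term by term, to the real one, and a blow-up of an effective manifold along an
effective center is effective. No differential of a spectral sequence, no
duality and no condition on the pair $(Y,Z)$ enters the argument.

The ingredients have precedents. The computation with Thom classes is a form of
the theorem of B.~Kahn \cite{kahn} and V.~Krasnov \cite{krasnov94} on the
restriction of Chern classes and cycle classes to the real locus; see also
\cite{hamel,fp}. O.~Benoist and O.~Wittenberg \cite[Theorem 1.21]{BW} proved a
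closely related compatibility with push-forwards. Our description of Kalinin's
filtration appears in \cite[Proposition 2.17]{KR} for Galois maximal spaces.
Blow-ups were known to preserve maximality, and L.~Fu \cite[Section 3.4]{fu}
deduces this from the equivariant blow-up map and applies it to
Fulton-MacPherson spaces. The statement for Galois maximality is due to D.~Derval
\cite{derval}. What we add is that the description of the filtration holds with
no maximality assumption, so that effectivity too follows from the blow-up formula.

\subsection{Main Results and Applications}

An arrangement is called effective, maximal or Galois maximal if the ambient
manifold and all the members have that property. The other terms are recalled in
Sections \ref{sec-eff} and \ref{sec-wonderful}. We prove:

\begin{main}\label{main-thm}
Let $X$ be a compact connected complex manifold with a real structure, $\cA$ a
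$G$-arrangement in $X$, and $\cB$ a building set of $\cA$. Denote by $\cA_\cB$
the resulting arrangement in the wonderful compactification $X_\cB$.
\begin{itemize}
\item[1)] If $\cA$ is stretched, so is $\cA_\cB$.
\item[2)] If $\cA$ is maximal, or Galois maximal, so is $\cA_\cB$.
\item[3)] If $\cA$ is effective, so is $\cA_\cB$.
\end{itemize}
\end{main}

This is the main theorem of Kharlamov and R\u asdeaconu
\cite[Theorem 5.11]{KR}, except that their item 3) also assumes $\cA$ to be
stretched. The whole proof consists of Lemmas \ref{filtration} and \ref{thom},
Propositions \ref{formulas} and \ref{stability}, and the induction of Section
\ref{sec-wonderful}. Besides textbook algebraic topology, it uses only Li's
construction, which is needed to define $\cA_\cB$.

In Section \ref{sec-examples} we recover Theorems 1, 4 and 2 of \cite{KR}, in
this order.

\begin{coro}\label{cor-dcp}
Every wonderful compactification of an arrangement of real linear subspaces of
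$\PP^n$ is a conjugation space.
\end{coro}

\begin{coro}\label{cor-config}
If a compact connected complex manifold $X$ with a real structure is effective,
maximal, Galois maximal, or a conjugation space, then the same holds for the
Fulton-MacPherson, Ulyanov and Kuperberg-Thurston compactifications of its
configuration spaces.
\end{coro}

A permutation $\sigma\in S_n$ with $\sigma^2=\id$ defines a real structure
$\Conj_\sigma$ on $\Mbar$, which conjugates a curve and relabels its marked points
by $\sigma$.

\begin{main}\label{thm-dm}
Let $n\ge3$. Then $(\Mbar,\Conj_\sigma)$ is a conjugation space when
$\sigma=\id$, and it is effective and Galois maximal whenever $\sigma$ has a
fixed point.
\end{main}

For $\sigma\ne\id$ the members of the arrangement are not all invariant, so this
case lies outside Theorem \ref{main-thm}. We treat it by applying $\lambda$ to
Yuzvinsky's basis of $H^*(\Mbar)$. The results of \cite{KR} on Hilbert squares are
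independent of wonderful compactifications and are not discussed here.

\medskip
\noindent{\bf Notations and conventions:}
\begin{itemize}
\item[1)] A \emph{$G$-manifold} is a compact complex manifold $X$, possibly empty
or disconnected, with an anti-holomorphic involution $\Conj$. Here
$G=\{\id,\Conj\}$, and $F(X)$ is the fixed locus. A \emph{$G$-submanifold} is a
closed invariant complex submanifold.
\item[2)] A \emph{$G$-bundle} $V\to X$ is a holomorphic vector bundle with an
anti-holomorphic, fiberwise anti-linear involution over $\Conj$. Its fixed locus
$F(V)$ is a real vector bundle over $F(X)$. The bundle of lines in $V$ is $\PP(V)$.
\item[3)] Cohomology, Thom classes and Euler classes are taken with coefficients
in $\FF_2$. We write $H^{\le t}=\bigoplus_{i\le t}H^i$ and $\Sq=\sum_i\Sq^i$.
\item[4)] We put $X_G=S^\infty\times_GX$ and $H^*_G(X)=H^*(X_G)$. The tautological
line bundle over $BG=\RR\PP^\infty$ and its pull-backs are denoted by $L$, and
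$u=w_1(L)$.
\end{itemize}


\section{Effectivity and equivariant cohomology}\label{sec-eff}

\subsection{The Kalinin filtration}

Let $X$ be a $G$-manifold. Consider the restriction
$$
r\colon H^*_G(X)\to H^*_G(F(X))=H^*(F(X))[u],
$$
and let $r_1\colon H^*_G(X)\to H^*(F(X))$ be $r$ followed by the substitution
$u=1$. By Borel's localization theorem, $r_1$ identifies $H^i_G(X)$ with
$H^*(F(X))$ for all large $i$. The Leray-Serre filtration of $X_G\to BG$ is
$$
\Phi^k=\ker\bigl(H^*_G(X)\to H^*(S^{k-1}\times_GX)\bigr),
$$
and \emph{Kalinin's filtration} of $H^*(F(X))$ is defined by
$$
\cF_n(X)=r_1\bigl(\Phi^{i-n}\cap H^i_G(X)\bigr),\qquad i\gg0
$$
(see \cite{kalinin-eff} or \cite[Section 2.1]{KR}).

\begin{lem}\label{filtration}
For every $G$-manifold $X$ and every $n$, we have $\cF_n(X)=r_1(H^n_G(X))$.
\end{lem}

\begin{proof}
The sphere bundle of $L^{\oplus k}$ over $X_G$ is
$(S^\infty\times S^{k-1})\times_GX$. Forgetting the factor $S^\infty$ is a homotopy
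equivalence onto $S^{k-1}\times_GX$. It turns the bundle projection into the
inclusion in $X_G$, because any two $G$-maps
$S^\infty\times S^{k-1}\to S^\infty$ are $G$-homotopic. The Euler class of
$L^{\oplus k}$ is $u^k$, so the Gysin sequence gives $\Phi^k=u^kH^*_G(X)$. Since
$r_1(u)=1$, the lemma follows.
\end{proof}

\subsection{Effectivity}

\begin{defn}[Kalinin]
A $G$-manifold $X$ is \emph{effective} if $\cF_n(X)=\Sq H^{\le n/2}(F(X))$ for
all $n$.
\end{defn}

The operation $\Sq$ is natural and multiplicative, and it is invertible when the
cohomology vanishes in large degrees. We can therefore set
$$
\lambda=\Sq^{-1}\circ\, r_1\colon H^*_G(X)\to H^*(F(X)).
$$
The same formula defines $\lambda$ for noncompact manifolds with a smooth
involution and for pairs of such manifolds. It commutes with cup products and
with pull-backs by equivariant maps, and $\lambda(u)=1$. By Lemma \ref{filtration},
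\begin{equation}\label{criterion}
X\text{ is effective}\iff
\lambda(H^n_G(X))=H^{\le n/2}(F(X))\ \text{ for all }n.
\end{equation}

\begin{lem}\label{thom}
The homomorphism $\lambda$ has the following properties.
\begin{itemize}
\item[1)] It sends the equivariant Thom and Euler classes of a $G$-bundle
$V\to X$ to the Thom and Euler classes of $F(V)\to F(X)$.
\item[2)] If $j$ is the inclusion of a $G$-submanifold and $F(j)$ is the inclusion
of the fixed loci, then their Gysin maps satisfy
$\lambda\circ j_*=F(j)_*\circ\lambda$.
\end{itemize}
\end{lem}

\begin{proof}
We may assume that $V$ has constant rank $d$. Put $W=F(V)$, and let $U_V$ and
$U_W$ be the two Thom classes. Over $F(X)$ we have $V=W\oplus\sqrt{-1}\,W$, and
the involution acts on the summands by $+1$ and $-1$. So over $F(X)\times BG$ the
bundle $V_G$ is $W\oplus(W\otimes L)$. The Thom class of a sum, restricted to the
first summand, is the Thom class of the first times the Euler class of the
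second. Hence
$$
r(U_V)=U_W\,w_d(W\otimes L)=U_W\sum_{k=0}^d w_k(W)\,u^{d-k}.
$$
By Thom's formula $\Sq U_W=U_W\,w(W)$ \cite[\S8]{MS}, this gives
$r_1(U_V)=\Sq U_W$, that is, $\lambda(U_V)=U_W$. Restricting to the zero section
proves the claim for Euler classes.

The map $j_*$ is the composition of the Thom isomorphism of an invariant tubular
neighborhood, an excision isomorphism, and the map from relative to absolute
cohomology. The fixed locus of this neighborhood defines $F(j)_*$ in the same
way. Now $\lambda$ commutes with the first map by 1), and with the other two by
naturality.
\end{proof}

\subsection{Maximality}

The Smith and Borel-Swan inequalities (see \cite{dik}) say that the numbers
\begin{align*}
\defi(X)&=\dim H^*(X)-\dim H^*(F(X)),\\
\defi'(X)&=\dim H^1(G;H^*(X))-\dim H^*(F(X))
\end{align*}
are non-negative. One calls $X$ \emph{(Smith-Thom) maximal} if $\defi(X)=0$, and
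\emph{Galois maximal} if $\defi'(X)=0$.

\begin{rmk}\label{unions}
A disjoint union of two $G$-manifolds is effective, maximal or Galois maximal if
and only if both of them are. Indeed, $\lambda$ splits as a direct sum, while
$\defi$ and $\defi'$ are additive and non-negative.
\end{rmk}

\subsection{Conjugation Spaces}

This subsection is used only in Section \ref{sec-examples}. Let
$\rho\colon H^*_G(X)\to H^*(X)$ be the restriction to a fiber. The double
covering $S^\infty\times X\to X_G$ has the exact transfer sequence
\begin{equation}\label{transfer}
H^{n-1}_G(X)\xrightarrow{u}H^n_G(X)\xrightarrow{\rho}H^n(X)
\xrightarrow{\tr}H^n_G(X)\xrightarrow{u}H^{n+1}_G(X),
\end{equation}
and $\rho\circ\tr=1+\Conj^*$.

\begin{defn}[\cite{HHP}]
A $G$-manifold $X$ is a \emph{conjugation space} if $H^{\rm odd}(X)=0$ and there
are additive isomorphisms $\kappa\colon H^{2p}(X)\to H^p(F(X))$ and additive
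sections $s\colon H^{2p}(X)\to H^{2p}_G(X)$ of $\rho$ such that $r(s(x))$ equals
$\kappa(x)u^p$ plus terms of lower degree in $u$.
\end{defn}

The next statement is \cite[Proposition 2.22]{KR}; we include a proof.

\begin{prop}\label{conjugation}
The conjugation spaces among $G$-manifolds are exactly the maximal effective ones.
\end{prop}

\begin{proof}
Let $X$ be maximal and effective. Maximality is equivalent to the surjectivity of
$\rho$ \cite[Chapter III, Proposition 4.16]{tomdieck}. By \eqref{transfer},
multiplication by $u$ is then injective, so by localization $\lambda$ is injective
on each $H^n_G(X)$. Thus \eqref{criterion} gives isomorphisms
$\lambda\colon H^n_G(X)\to H^{\le n/2}(F(X))$, and
$$
H^n(X)\cong H^n_G(X)/uH^{n-1}_G(X)\cong
H^{\le n/2}(F(X))/H^{\le(n-1)/2}(F(X)).
$$
The last group vanishes for odd $n$. For $n=2p$ we get an isomorphism
$\kappa\colon H^{2p}(X)\to H^p(F(X))$. Define $s(x)\in H^{2p}_G(X)$ by
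$\lambda(s(x))=\kappa(x)$. Then $\rho(s(x))=x$ and
\begin{equation}\label{conj-eq}
r(s(x))=\sum_{i=0}^p\Sq^i(\kappa(x))\,u^{p-i}.
\end{equation}

Conversely, a conjugation space is maximal because $\kappa$ is bijective.
M.~Franz and V.~Puppe \cite[Theorem 1.1]{fp} proved that it satisfies
\eqref{conj-eq}, which means that $\lambda\circ s=\kappa$. By \eqref{transfer},
the image of $s$ generates $H^*_G(X)$ over $\FF_2[u]$. Hence
$\lambda(H^n_G(X))=\kappa(H^{\le n}(X))=H^{\le n/2}(F(X))$.
\end{proof}


\section{Projective bundles and blow-ups}\label{sec-blowup}

\subsection{The cohomology formulas}

We treat three theories at once. Let $h^*$ be one of
$$
H^*(\,\cdot\,),\qquad H^*_G(\,\cdot\,),\qquad H^*(F(\,\cdot\,)),
$$
and put $\delta=2,2,1$, respectively. In the third theory, pull-backs, Gysin maps
and Euler classes are those of the fixed loci. On a projective bundle, $\xi$
denotes the Euler class of the tautological line bundle, so that $\xi\in h^\delta$.
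The following formulas and their proof are classical
({\it cf.} \cite[Theorem 7.31]{voisin}).

\begin{prop}\label{formulas}
Let $d\ge1$.
\begin{itemize}
\item[1)] Let $V\to Z$ be a $G$-bundle of rank $d$, and $p\colon\PP(V)\to Z$ the
projection. Each class in $h^n(\PP(V))$ can be written uniquely as
\begin{equation}\label{bundle-formula}
\sum_{k=0}^{d-1}\xi^kp^*z_k,\qquad z_k\in h^{n-\delta k}(Z).
\end{equation}
\item[2)] Let $\pi\colon\wt Y\to Y$ be the blow-up of a $G$-manifold along a
$G$-submanifold $Z$ of codimension $d$. Let $j\colon E\to\wt Y$ and
$p\colon E\to Z$ be the inclusion and the projection of the exceptional divisor.
Each class in $h^n(\wt Y)$ can be written uniquely as
\begin{equation}\label{blowup-formula}
\pi^*y+\sum_{k=1}^{d-1}j_*(\xi^{k-1}p^*z_k),\qquad
y\in h^n(Y),\ z_k\in h^{n-\delta k}(Z).
\end{equation}
\end{itemize}
\end{prop}

\begin{proof}
Item 1) is the Leray-Hirsch theorem for the $\CC\PP^{d-1}$-bundles $\PP(V)\to Z$
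and $\PP(V)_G\to Z_G$, and for the $\RR\PP^{d-1}$-bundle $F(\PP(V))\to F(Z)$.

The map $\pi\colon(\wt Y,E)\to(Y,Z)$ is an equivariant relative homeomorphism of
compact manifold pairs. It induces an isomorphism of relative groups in each
theory, and hence an exact Mayer-Vietoris sequence
$$
\cdots\to h^n(Y)\to h^n(\wt Y)\oplus h^n(Z)\xrightarrow{\,j^*+p^*\,}h^n(E)
\to h^{n+1}(Y)\to\cdots.
$$
Put $K=\bigoplus_{k=1}^{d-1}h^{n-\delta k}(Z)$, and let
$\gamma\colon K\to h^n(\wt Y)$ be given by the sum in \eqref{blowup-formula}.
The normal bundle of $E=\PP(N_{Z|Y})$ is the tautological line bundle, so $j^*j_*$
is multiplication by $\xi$. By 1), the map
$j^*\gamma+p^*\colon K\oplus h^n(Z)\to h^n(E)$ is an isomorphism. The long
sequence therefore breaks into split short exact sequences, and
$$
h^n(Y)\oplus K\oplus h^n(Z)\xrightarrow{\ \sim\ }h^n(\wt Y)\oplus h^n(Z).
$$
This isomorphism is the identity on the summand $h^n(Z)$. Dividing by that
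summand proves 2).
\end{proof}

\begin{rmk}\label{components}
If $Z$ is disconnected, the rank or the codimension may vary. Then $Z$ is the
disjoint union of the $G$-manifolds $Z_d$ on which it equals $d$, and we treat
them one after another. Over $Z_0$ the projective bundle is empty, and blowing up
$Z_0$ means deleting these components of $Y$. In all cases, the classes
$\xi^kp^*z$ span $h^*(\PP(V))$, and the classes $\pi^*y$ and $j_*(\xi^{k-1}p^*z)$
span $h^*(\wt Y)$.
\end{rmk}

\subsection{Effective and maximal blowing-up}

\begin{prop}\label{stability}
Let $\mathsf P$ be one of the properties ``effective'', ``maximal'' and
``Galois maximal''.
\begin{itemize}
\item[1)] If $Z$ has $\mathsf P$ and $V\to Z$ is a $G$-bundle, then $\PP(V)$ has
$\mathsf P$.
\item[2)] If $Y$ and a $G$-submanifold $Z\subseteq Y$ have $\mathsf P$, then
$\wt Y=\Bl_ZY$ has $\mathsf P$.
\end{itemize}
\end{prop}

\begin{proof}
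By Remarks \ref{unions} and \ref{components}, we may assume that the rank, or the
codimension, is a constant $d\ge1$.

Suppose that $Y$ and $Z$ are effective. By Lemma \ref{thom}, $\lambda$ sends the
equivariant class \eqref{blowup-formula} to
\begin{equation}\label{image}
\pi^*\lambda(y)+\sum_{k=1}^{d-1}j_*\bigl(\xi^{k-1}p^*\lambda(z_k)\bigr)
\in H^*(F(\wt Y)).
\end{equation}
As $y$ runs through $H^n_G(Y)$ and $z_k$ through $H^{n-2k}_G(Z)$, the class
\eqref{blowup-formula} runs through $H^n_G(\wt Y)$. By \eqref{criterion}, the
classes $\lambda(y)$ and $\lambda(z_k)$ run through $H^{\le n/2}(F(Y))$ and
$H^{\le n/2-k}(F(Z))$. So, by Proposition \ref{formulas} with $\delta=1$, the class
\eqref{image} runs through $H^{\le n/2}(F(\wt Y))$. Thus $\wt Y$ is effective. The
same argument applies to $\PP(V)$, since $\lambda$ sends \eqref{bundle-formula}
to $\sum_k\xi^kp^*\lambda(z_k)$.

In ordinary cohomology, $\Conj^*$ fixes $\xi$ and commutes with $p^*$, $\pi^*$ and
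$j_*$. The decompositions of Proposition \ref{formulas} are then direct sums of
$G$-modules. Comparing them with the decompositions for the fixed loci gives
$$
\defi(\PP(V))=d\,\defi(Z),\qquad \defi(\wt Y)=\defi(Y)+(d-1)\,\defi(Z),
$$
and the same equalities for $\defi'$. This settles the other two properties.
\end{proof}

The effectivity statement in item 1) is due to Kalinin
\cite[Proposition 3.11]{kalinin}.


\section{Wonderful Compactifications}\label{sec-wonderful}

\subsection{The construction}

Let $X$ be a connected $G$-manifold. We use the terminology of \cite{li} and
\cite[Section 5]{KR}.

\begin{defn}
A \emph{$G$-arrangement} in $X$ is a finite set $\cA$ of $G$-submanifolds, not
necessarily connected, which is closed under intersection and whose members meet
cleanly: $T(A\cap A')=TA\cap TA'$.
\begin{itemize}
\item[1)] It is \emph{stretched} if the restrictions $H^*(X)\to H^*(A)$ and
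$H^*(F(X))\to H^*(F(A))$ are onto for all $A\in\cA$.
\item[2)] A subset $\cB\subseteq\cA$ is a \emph{building set} of $\cA$ if each
member $A\neq\emptyset,X$ of $\cA$ is the transversal intersection of the minimal
members of $\cB$ that contain it.
\end{itemize}
\end{defn}

It is convenient, and affects none of the properties in Theorem \ref{main-thm},
to count $X$ and $\emptyset$ as members of $\cA$, but not of $\cB$. The
\emph{wonderful compactification} $X_\cB$ is the closure of
$X\setminus\bigcup_{B\in\cB}B$ in $\prod_{B\in\cB}\Bl_BX$.

Let $\pi\colon\wt X\to X$ be the blow-up along a member $C\ne X$ of $\cA$, with
exceptional divisor $E$. The \emph{dominant transform} $\wt A$ of $A\in\cA$ is
$\pi^{-1}(A)$ if $A\subseteq C$, and the proper transform of $A$ otherwise. Put
$$
\cA_C=\{\wt A,\ \wt A\cap E\ :\ A\in\cA\}.
$$
The involution lifts to $\wt X$ and preserves each member of $\cA_C$.

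Li's construction \cite[Propositions 2.8 and 2.13]{li} runs as follows. List the
members of $\cB$ in an order compatible with inclusion, and blow up their iterated
dominant transforms one after another. At each step the center $C$ belongs to the
current arrangement, and the family $\cA_C$ is again an arrangement. The last
manifold is $X_\cB$, and the last arrangement is, by definition, $\cA_\cB$. Li
works with algebraic varieties; as in \cite[Section 5]{KR}, the objects of
Theorem \ref{main-thm} are given by the same construction for complex manifolds.
All we use is that $(X_\cB,\cA_\cB)$ is reached by finitely many steps
$(X,\cA)\mapsto(\wt X,\cA_C)$ between $G$-arrangements.

\subsection{Proof of Theorem \ref{main-thm}}

It suffices to treat one such step. Let $A\in\cA$ and $S=A\cap C\in\cA$. If
$A\subseteq C$, then $\wt A=\wt A\cap E=\PP(N_{C|X}|_S)$. Otherwise we use that $A$
and $C$ meet cleanly, so that they are linear subspaces in suitable local
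coordinates. This shows that $\wt A=\Bl_SA$, and that $\wt A$ meets $E$
transversally along its exceptional divisor $\PP(N_{S|A})$. So each $M\in\cA_C$,
including $\wt X$ itself, is of one of two types:
\begin{itemize}
\item[(a)] $M=\PP(V)\subseteq E$, where $S\in\cA$ and $V$ is a $G$-subbundle of
$N_{C|X}|_S$;
\item[(b)] $M=\Bl_SA$, where $S,A\in\cA$, and $M$ meets $E$ transversally along
its exceptional divisor.
\end{itemize}
Items 2) and 3) now follow from Proposition \ref{stability}.

For item 1), let $\cA$ be stretched, let $h^*$ be $H^*(\,\cdot\,)$ or
$H^*(F(\,\cdot\,))$, and let $e\in h^\delta(\wt X)$ be the class of $E$. Every
class on $S$ or on $A$ is the restriction of some $x\in h^*(X)$. We check that the
spanning classes of $h^*(M)$ listed in Remark \ref{components} extend to $\wt X$.
In type (a) we have $e|_M=\xi$, and therefore
$$
\xi^kp^*(x|_S)=(e^k\pi^*x)|_M.
$$
In type (b), the pull-back of $x|_A$ is $(\pi^*x)|_M$. Let $j$ be the inclusion
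of $M\cap E$ in $M$. Transversality passes to the fixed loci, by taking invariant
parts of tangent spaces. So in both theories $e|_M=j_*1$, and this class restricts
to $\xi$ on $M\cap E$. The projection formula gives
$$
j_*\bigl(\xi^{k-1}p^*(x|_S)\bigr)=j_*j^*\bigl((e^{k-1}\pi^*x)|_M\bigr)
=(e^k\pi^*x)|_M.
$$
Hence $h^*(\wt X)\to h^*(M)$ is onto, and $\cA_C$ is stretched. \qed

\begin{rmk}
The last computation is the generation statement in S.~Keel's description of the
Chow ring of a blow-up \cite[Appendix]{keel}. See \cite{ggg} for the Chow rings of
wonderful compactifications under the analogous surjectivity hypothesis.
\end{rmk}

\begin{rmk}
Effective arrangements need not be stretched. A nonsingular real conic
$C\subset\PP^3$ with real points is isomorphic to $\PP^1$, so $\{C\}$ is an
effective arrangement by Section \ref{subspaces}. Yet the restriction
$H^2(\PP^3)\to H^2(C)$ is zero.
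\end{rmk}


\section{Examples}\label{sec-examples}

\subsection{Subspace arrangements - Proof of Corollary \ref{cor-dcp}}
\label{subspaces}

A point is maximal, and it is effective by \eqref{criterion}. The space $\PP^n$
and its real linear subspaces are projectivizations of $G$-bundles over a point,
so they are maximal and effective by Proposition \ref{stability}. Theorem
\ref{main-thm} and Proposition \ref{conjugation} finish the proof. \qed

\subsection{Configuration spaces - Proof of Corollary \ref{cor-config}}

The three spaces are wonderful compactifications of arrangements of polydiagonals
in $X^n$ \cite[Section 4]{li}, and a polydiagonal is equivariantly isomorphic to
a power of $X$. By Theorem \ref{main-thm} and Proposition \ref{conjugation}, it is
enough to know that effectivity, maximality and Galois maximality pass to finite
products. For effectivity this is a theorem of Kalinin
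\cite[Proposition 3.3]{kalinin}. For maximality it is the K\"unneth formula.
Finally, the $\FF_2[G]$-module $H^*(X)$ is the sum of a free module and a trivial
module of dimension $\dim H^1(G;H^*(X))$. A tensor product with a free module is
free, so this dimension is multiplicative in $X$, as is $\dim H^*(F(X))$. \qed

\subsection{Moduli of rational curves - Proof of Theorem \ref{thm-dm}}

For $n=3$ the space $M=\Mbar$ is a point. Let $n\ge4$, and number the marked
points so that $\sigma(n)=n$. Put $N=\{1,\dots,n-1\}$, and give
$W=\CC^{N}/\CC(1,\dots,1)$ the involution $(z_i)\mapsto(\bar z_{\sigma(i)})$. By
\cite[Section 4.3]{dp}, $M$ is the wonderful compactification of $\PP(W)$ for the
building set of diagonals
$$
\Delta_I=\{z_i=z_j\text{ for all }i,j\in I\},\qquad I\subsetneq N,\ |I|\ge2.
$$
On smooth curves, the blow-down $f\colon M\to\PP(W)$ places the last marked point
at infinity and records the others, so $f$ is equivariant. For $\sigma=\id$ the
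result is now a case of Corollary \ref{cor-dcp}.

In general, $\Conj_\sigma$ sends the boundary divisor $D_I$ over $\Delta_I$ to
$D_{\sigma I}$. Put $x_I=[D_I]$ for $I\ne N$, and $x_N=f^*\xi$. We use Yuzvinsky's
basis \cite{yuz}, in the form given in \cite[Corollaries 1 and 2]{fy}: the group
$H^*(M;\ZZ)$ is free, and $H^*(M)$ has a basis consisting of the monomials
$$
\prod_{I\in\cT}x_I^{m_I},\qquad 1\le m_I<|I|-1-\sum_J(|J|-1).
$$
Here $\cT$ runs through the families of subsets of $N$ of size at least $2$ in
which any two members are disjoint or nested, and $J$ runs through the maximal
members of $\cT$ strictly contained in $I$. The involution permutes this basis.
A fixed basis element is a product of classes $x_I$ with $\sigma I=I$ and of
classes $x_Ix_{\sigma I}$ with $\sigma I\neq I$.

Call $y\in H^{2p}_G(M)$ \emph{pure} if $\lambda(y)\in H^p(F(M))$. Products of pure
classes are pure. By Lemma \ref{thom}, the equivariant class $f^*\xi$ and the
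equivariant classes of $G$-submanifolds are pure. The boundary has normal
crossings, so for $\sigma I\ne I$ the product $x_Ix_{\sigma I}$ is the class of
the $G$-submanifold $D_I\cap D_{\sigma I}$. Hence the fixed basis elements are
$\rho(y_1),\dots,\rho(y_t)$ for some pure classes $y_i$.

The invariant part of $H^*(M)$ contains the image of $\rho$, and it is spanned by
the $\rho(y_i)$ and the classes $b+\Conj_\sigma^*b=\rho(\tr b)$. By
\eqref{transfer} and induction on the degree, the $y_i$ and the transfers generate
$H^*_G(M)$ over $\FF_2[u]$. Moreover $\lambda(\tr b)=\lambda(u\tr b)=0$. Thus
$\lambda(H^q_G(M))$ is spanned by the $\lambda(y_i)$ with $\deg y_i\le q$. By
localization, all the $\lambda(y_i)$ together span $H^*(F(M))$. Each is
homogeneous of degree $\frac12\deg y_i$, so
$\lambda(H^q_G(M))=H^{\le q/2}(F(M))$, and $M$ is effective.

We have also seen that every invariant class lifts to $H^*_G(M)$. In the
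Leray-Serre spectral sequence of $M_G\to BG$ we have $E_2^{p,q}=u^pE_2^{0,q}$, so
the sequence degenerates at $E_2$. For large $i$ this gives
$$
\dim H^*(F(M))=\dim H^i_G(M)=\dim H^1(G;H^*(M)),
$$
and $M$ is Galois maximal. \qed

\begin{rmk}
For $\sigma\neq\id$, the argument of \cite[Section 6.2]{KR} blows up conjugate
centers in pairs and treats them as disjoint. They can meet, which is why we have
argued differently. For $n=7$ and $\sigma=(14)(25)(36)$, the conjugate planes
$\Delta_{\{1,2,3\}}$ and $\Delta_{\{4,5,6\}}$ in $\PP(W)\cong\PP^4$ share the real
point $(1,1,1,0,0,0)$, which lies on no center of smaller dimension.
\end{rmk}


\end{document}
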